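# On the completeness of the tanh method and the improved $(G'/G)$-expansion method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider traveling wave equations $L(d/dz)u=Au^m+\gamma$, where $m\ge2$ and $L$ has constant coefficients and arbitrary order $k\ge3$. We prove that the poles of every nonconstant meromorphic solution form a single coset of a discrete group, whose translations multiply the solution by roots of unity. There is exactly one exception, an elliptic function that occurs for $m=3$, $k=6$. This determines the form of all solutions that are rational in an exponential. The tanh method finds all of them if $m=2$ or $\gamma\ne0$. It is equivalent to the improved $(G'/G)$-expansion method if $m$ is even or $\gamma\neq0$, and the equivalence can fail otherwise.

**Keywords:** Exact solution; tanh method; Improved $(G'/G)$-expansion method; Meromorphic solution

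## 1. Introduction

Exact traveling waves are usually sought as finite expansions in a known function. Two common choices are the tanh method [1] and the $(G'/G)$-expansion method [2], which are known to be equivalent [3]. An improved $(G'/G)$-expansion method was introduced in [4], and Abdel Latif [5] asserted that it too is equivalent to the tanh method. As we explain in Section 3, this assertion needs a hypothesis on the equation.

We ask a stronger question: what can *any* expansion method find? We study it for
$$L(D)u=Au^m+\gamma,\qquad D=d/dz,\quad A\ne0,\quad m\ge2,\tag{1}$$
where $L$ is a polynomial of degree $k$ and all constants are complex. A shift of $u$ brings every equation $L(D)u=P(u)$ with $P$ quadratic or cubic to this form. The class includes the traveling wave reductions of the Kuramoto–Sivashinsky, Kawahara and cubic Swift–Hohenberg equations and their analogues of all orders.

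Eremenko [6] found all meromorphic solutions for $m=2$, $k=3$. For odd $k$, his general theorem shows that meromorphic solutions of (1) are elliptic or degenerate elliptic, with at most $m-1$ poles per period. If also $m=2$ or $\gamma=0$, his uniqueness argument locates the poles. For even $k$ the Laurent series may contain a free coefficient, and his theorem does not apply directly.

Fourth order equations with a first integral were solved by Demina and Kudryashov [7] and by Conte, Ng and Wong [8]. Equations $F(u^{(k)},u)=0$ are treated in [9–11], and equations with infinitely many Laurent series in [12]. See [13] for a review.

In this paper we locate the poles for all $m\ge2$ and $k\ge3$, with no assumption on $L$ or $\gamma$, and we deduce when the two methods agree. Our use of Nevanlinna theory follows [6]. The idea of building a differential relation from the Laurent series comes from the subequation method of Musette and Conte [14].

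## 2. The tanh method

Step 1: Reduce the evolution equation to an ordinary differential equation in $z=x-\nu t$.

Step 2: Find the pole order $p$ by balancing. For (1) this gives $p+k=mp$.

Step 3: Substitute
$$u=\sum_{i=0}^p b_iT^i,\qquad T=\tanh\kappa(z-z_0),\tag{2}$$
and solve for the constants.

A nonconstant function (2) has one pole per period $\pi i/\kappa$.

## 3. The improved $(G'/G)$-expansion method

Steps 1 and 2 are unchanged. In Step 3 one substitutes
$$u=\sum_{i=-p}^p b_i\left(\frac{G'}{G+\sigma G'}\right)^i,\qquad G''+\mu G=0.\tag{3}$$
For $\mu=0$ this is a rational function of $z$. For $\mu\ne0$ the bracket, if nonconstant, is a Möbius function of $e^{2\sqrt{-\mu}z}$. Hence (3) has at most two poles per period.

In [5] the positive and negative powers in (3) are written as two tanh polynomials, which are then merged into one. The merging is not valid, because the difference of their phases is fixed. For example,
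$$u=\tfrac12\left(\coth\tfrac z2-\tanh\tfrac z2\right)=1/\sinh z$$
solves $u''-u=2u^3$. Its residues alternate in sign, so it is not of the form (2). Parkes [15] had already observed that tanh–coth expansions can give additional solutions.

## 4. Completeness and equivalence of the two methods

**Theorem 1.** *Let $k\ge3$, and let $u$ be a nonconstant solution of (1), meromorphic in $\mathbb C$. Then $p=k/(m-1)$ is an integer, and one of the following holds.*

*(a) The poles of $u$ form one coset of a discrete subgroup $\Lambda\subset\mathbb C$, and*
$$u(z+\omega)=\chi(\omega)u(z),\qquad \chi(\omega)^{m-1}=1\qquad(\omega\in\Lambda).$$
*If $\gamma\ne0$, then $\chi=1$. According as $\Lambda$ has rank $2$, $1$ or $0$, the function $u$ is elliptic, rational in an exponential and bounded at both ends of the period strip, or a polynomial in $1/(z-z_0)$.*

*(b) $m=3$, $k=6$, $\gamma\ne0$, and $u=b_0+b_1\wp(z-z_0;0,g_3)^{-3}$ with $g_3\neq0$.*

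The proof is in Section 5. Three examples show that the statement is sharp.

*Case (b) occurs.* Let $u=\wp(z;0,-1)^{-3}+\frac32$. At the point $a$ with $\wp(a)=0$, $\wp'(a)=1$, we have $u(a+z)=z^{-3}+\frac{15}{14}z^3+O(z^6)$. Thus the even elliptic function $u^{(6)}+64800u-20160u^3$ has no poles. Evaluating it at $0$ gives
$$u^{(6)}+64800u=20160u^3+29880.$$

*Order two must be excluded.* The function $\coth z-\coth(z-a)-\coth a$ solves an equation $u''+\beta u=2u^3+\gamma$ for every $a\notin\pi i\mathbb Z$.

*General quartic nonlinearities must be excluded.* The function $1/(z^3-1)$ solves $u'''=-162u^4-216u^3-60u^2$.

**Theorem 2.** *Let $k\ge3$.*

*(i) Every nonconstant solution of (1) that is rational in an exponential has the form*
$$u=e^{2j\kappa(z-z_0)/(m-1)}P(T),\qquad T=\tanh\kappa(z-z_0),\quad j\in\{0,\dots,m-2\},\tag{4}$$
*where $P$ is a polynomial of degree $p$, and $P(1)=0$ if $j>0$. If $m=2$ or $\gamma\ne0$, then $j=0$.*

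*(ii) The tanh method finds exactly the solutions (4) with $j=0$. The improved method with $\mu\ne0$ finds exactly those with $j=0$ or $2j=m-1$, and $\sigma=0$ suffices. The solutions with $2j=m-1$ are $\operatorname{sech}\kappa(z-z_0)$ times a polynomial in $T$. In particular, the methods are equivalent if $m$ is even or $\gamma\ne0$.*

*(iii) Every triple $(m,p,j)$ occurs for some equation (1) with $\gamma=0$.*

*Proof.* (i) Theorem 1(a) holds with $\Lambda=\omega\mathbb Z$. Put $\kappa=\pi i/\omega$ and $t=e^{2\kappa z}$, and write $\chi(\omega)=e^{2\pi ij/(m-1)}$. Then $t^{-j/(m-1)}u$ is a single-valued function of $t$ with one pole in $\mathbb C^*$, of order $p$. Since $u$ is bounded at both ends, this function is finite at $t=0,\infty$, and it vanishes at $\infty$ if $j>0$. Choosing $z_0$ so that $T$ has the same pole gives (4).

(ii) The number of poles per primitive period is the order of $\chi(\omega)$. It is one for (2) and at most two for (3). Conversely, (2) is a special case of (3). If $\chi(\omega)=-1$ and $z_1$ is a pole, then $u$ is a rational function of $Y=\tanh(\kappa(z-z_1)/2)$ with poles only at $Y=0,\infty$. So it has the form (3) with $\sigma=0$. Finally, $e^x(1-\tanh x)=\operatorname{sech}x$.

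(iii) Put $t=e^z$, $a=j/(m-1)$ and $e_r=t^a(1+t)^{-r}$. Since $De_r=(a-r)e_r+re_{r+1}$, the functions $e_p,De_p,\dots,D^ke_p$ have the same span as $e_p,\dots,e_{mp}$. This span contains $e_p^m=t^je_{mp}$, because $j\le k$. ∎

## 5. Proof of Theorem 1

We write $(a)_r=a(a+1)\cdots(a+r-1)$. By balancing, every pole of $u$ has order $p=k/(m-1)$.

### Step 1: A Liouville property

**Lemma 1.** *The function $u$ has a pole. Let $E$ be a polynomial in $u,u',\dots$ with constant coefficients. If $E$ is entire and takes finitely many values at the poles of $u$, then $E$ is constant.*

*Proof.* If $u$ is rational, (1) shows that it is bounded at infinity, and both claims follow.

Otherwise we use Nevanlinna theory [16], writing $\mathfrak m$ for the proximity function. By (1) and the lemma on the logarithmic derivative, $m\,\mathfrak m(r,u)\le\mathfrak m(r,u)+S(r,u)$. Hence $\mathfrak m(r,u)=S(r,u)$ and $p\overline N(r,u)=T(r,u)+S(r,u)$, so there are poles. Let $e_i$ be the values of $E$ at the poles. The entire function $\prod_i(E-e_i)$ has characteristic $S(r,u)$ and vanishes at every pole. By the first main theorem it is zero. ∎

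Dividing (1) by a constant and rescaling $u$, we make $L$ monic and $A=(-1)^k(p)_k$. The leading coefficient $c$ at a pole then satisfies $c^{m-1}=1$.

### Step 2: Profiles

The *profile* of a pole $a$ with leading coefficient $c$ is $U(z)=u(z+a)/c$. It satisfies
$$L(D)U=AU^m+g,\qquad g=\gamma/c.\tag{5}$$

Let $\Lambda$ be the group of all $\omega$ for which $u(z+\omega)=\chi(\omega)u(z)$ with a constant $\chi(\omega)$. It preserves the set of poles, so it is discrete. Comparing leading coefficients gives $\chi^{m-1}=1$, and then (1) gives $\chi=1$ if $\gamma\ne0$.

Two poles have the same profile exactly when they are congruent modulo $\Lambda$. Let $n\le\infty$ be the number of profiles. We must show that $n=1$ unless (b) holds.

**Lemma 2.** *Let $n<\infty$, and let $X$ be the compact Riemann surface obtained from $\mathbb C/\ker\chi$ by adding at most two points. Then $u$ and its translates are meromorphic on $X$ and finite at the added points. A nonzero linear combination $v$ of profiles vanishes at $0$ to order at most $n(n-1)p$.*

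*Proof.* The first claim is clear in rank 2. In rank 0 there are finitely many poles, so $u$ is rational by the proof of Lemma 1.

In rank 1 we argue as in [6]. Write $u=F(t)$ with $t=e^{\lambda z}$, where $F$ has finitely many poles in $\mathbb C^*$. Near $t=\infty$, equation (1) with $D=\lambda t\,d/dt$ gives $mT(r,F)\le(1+o(1))T(r,F)+O(\log r)$ outside a set of finite measure. So the singularity is not essential. It is not a pole, because $t\,d/dt$ does not raise the order of a pole there. The same holds at $t=0$.

If $v(0)=0$, the poles of $v$ modulo $\Lambda$ are among the $n(n-1)$ differences of inequivalent poles of $u$, and they have order at most $p$. The zeros and poles of $v$ are $\Lambda$-invariant, and their numbers on $X$ are equal. ∎

### Step 3: Laurent coefficients

Write $U=z^{-p}\sum a_jz^j$ with $a_0=1$, and put $R=(m+1)p$. In the recursion given by (5), $a_j$ is multiplied by
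$$I(j)=(j-p)(j-p-1)\cdots(j-p-k+1)-mA.$$
The product here has modulus less than $|A|$ for $0<j<p$. It vanishes for $p\le j<mp$. For $j\ge mp$ it is positive and increasing, and it equals $m|A|$ at $j=R$. So $I$ has no positive integer root if $k$ is odd, and only the root $R$ if $k$ is even.

Put $h=a_R$ for even $k$ and $h=0$ for odd $k$. A profile is determined by $(g,h)$. Give $g$ the weight $mp$ and $h$ the weight $R$. By induction, $a_j$ is a fixed polynomial in $g,h$ of weight at most $j$. Its part of weight exactly $j$ is obtained from the recursion with $L$ replaced by $D^k$.

For $m=2$ we have $c=1$, so $g$ is constant. For $m=3$ we have $p\ge2$. It follows that
$$a_j\text{ is the same for all profiles if }j<\max(3p,\,2p+2).\tag{6}$$
In particular, all profiles have the same principal part, which we call $f$.

We use the Rankin–Cohen bracket $B(u)=uu''-(1+1/p)u'^2$. With $\vartheta=zD$,
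$$B(z^{-p}\phi)=z^{-2p-2}\left[\phi\,\vartheta(\vartheta+1)\phi-(1+1/p)(\vartheta\phi)^2\right].\tag{7}$$
We say that numbers $\lambda_i$ and profiles $U_i$ form a *test of order $\rho$* if
$$\sum\lambda_iU_i^2=O(z^{\rho-2p}),\qquad \sum\lambda_iB(U_i)=\beta z^{\rho-2p-2}(1+O(z)),\quad\beta\ne0.$$

**Lemma 3.** *The following sets of distinct profiles carry tests.*

1. *Two profiles with different $g$: order $mp$.*
2. *Profiles with $\sum\lambda_i=\sum\lambda_ig_i=0\ne\sum\lambda_ih_i$, for instance two profiles with the same $g$: order $R$.*
3. *For $m\le3$, three profiles with the same $g$: order $2R$.*
4. *For $m=3$ and $\gamma\neq0$, two profiles with $g=\gamma$ and two with $g=-\gamma$: order $7p$.*

*Proof.* In item 1 take the difference, and in item 2 the given $\lambda_i$. In item 3 take the second divided difference in $h$. In item 4 subtract the two first divided differences in $h$.

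Each operation annihilates all monomials of weight at most $\rho$ except one, namely $g$, $h$, $h^2$ or $gh$. It remains to check that this monomial occurs in the coefficient of $z^{\rho-2p-2}$ in (7). In items 1 and 2 it occurs with a nonzero multiple of $\rho(\rho+1)$.

In item 3, $k$ is even, so $k\ge4$. The coefficient of $h^2$ in $a_{2R}$ is
$$\alpha=\binom m2\frac1{\Pi-m},\qquad \Pi=\prod_{i=0}^{k-1}\frac{(m+2)p+1+i}{p+i}.$$
Its coefficient in (7) is $2R(2R+1)\alpha-mR$. This vanishes only if $\Pi=m+(m-1)(2R+1)$, which is $6k+3$ for $m=2$ and $8k+5$ for $m=3$. But $\Pi>4(7/3)^{k-1}>8k+5$.

In item 4, the coefficient of $gh/I(3p)$ in $a_{7p}$ is $\alpha'=6/(\Pi'-3)$, where $\Pi'=(4p+1)_{2p}/(p)_{2p}$. Its coefficient in (7) is $7p(7p+1)\alpha'+p^2-17p$. This vanishes only if
$$42(7p+1)=(17-p)(\Pi'-3).$$
For $p\ge17$ the right side is not positive. For $2\le p\le16$ it exceeds the left side, since $\Pi'=99$ for $p=2$ and $\Pi'>2\cdot4^p$ in general. ∎

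### Step 4: A quadratic relation

A *relation of weight $W$* is an identity
$$P_0(D)B(u)-P_1(D)(u^2)=K,\qquad \deg P_0=W-2p-2,\quad\deg P_1<W-2p,$$
with $K$ constant. Each profile satisfies it with $K/c^2$ in place of $K$. Applying a test of order $\rho\ge W$ gives
$$K\sum\lambda_ic_i^{-2}=\beta'z^{\rho-W}(1+O(z)),\qquad\beta'\ne0.\tag{8}$$
Hence *every test has order at most $W$, and less than $W$ if $\sum\lambda_ic_i^{-2}=0$.*

By (6), the principal parts of $U^2$ and $B(U)$ do not depend on the profile. Write them as $Q_0(D)z^{-1}$ and $Q_1(D)z^{-1}$. Then $\deg Q_0=2p-1$, and $\deg Q_1\le2p$ by (7). Since $Q_0(D)$ and $Q_1(D)$ commute,
$$E=Q_0(D)B(u)-Q_1(D)(u^2)\tag{9}$$
is entire. At a pole of $u$, the value of $D^iE$ is $c^2$ times a fixed polynomial in $g,h$ of weight at most $4p+1+i$.

**Lemma 4.** *Either $n\le2$, or $n=3$, $m=3$, $\gamma\ne0$ and $c_1=c_2=-c_3$.*

*Proof.* First let $m\le3$, so that $c^2=1$ and $p\geq2$. In the values of $E$ and $E'$ at the poles, $h$ occurs at most linearly and with a constant coefficient. Indeed, $h^2$ has weight greater than $4p+2$; so does $gh$ when $m=3$, and $g$ is constant when $m=2$.

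Some nontrivial linear combination of $E$ and $E'$ therefore takes finitely many values at the poles. By Lemma 1 it is constant, which gives a relation of weight at most $4p+2$. This excludes tests 3 and 4, and the claim follows.

Now let $m\ge4$. Either $k$ is odd or $R>4p+1$, so the values of $E$ at the poles do not involve $h$. By Lemma 1, (9) gives a relation of weight $4p+1$. Test 2 is impossible, so distinct profiles have distinct $g$. Suppose that $n\ge3$. Then $\gamma\ne0$, and test 1 gives $mp\le4p+1$. Thus $m=4$ or $(m,p)=(5,1)$.

If $(m,p)=(5,1)$, evaluating the relation at a pole gives $Kc^{-2}=A_0+A_1\gamma c^{-1}$ with fixed $A_0,A_1$, and $A_1\ne0$ by (8). This allows at most two values of $c$, a contradiction.

If $m=4$, then $n=3$ and the $c_i$ are the cube roots of unity. Put $\lambda_i=1/c_i$, so that $\sum\lambda_i=\sum\lambda_ig_i=0$. Since test 2 is impossible, also $\sum\lambda_ih_i=0$. All other monomials have weight at least $8p$, so $\sum\lambda_iU_i=O(z^{7p})$. By Lemma 2 this sum is zero, and then (5) gives $\sum\lambda_iU_i^4=0$. Hence $V=U_1/U_2$ satisfies
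$$(\theta V+1-\theta)^4=\theta V^4+1-\theta,\qquad\theta=-\lambda_1/\lambda_3\ne0,1.$$
This polynomial equation is nontrivial, so $V$ is constant. Then $U_1=U_2$, a contradiction. ∎

### Case 1: One profile

Statement (a) follows from Step 2 and Lemma 2.

### Case 2: Two profiles

Place the poles at $0$ and $a$, and put $v=U_1-U_2$. By (6), $v$ vanishes at $0$ to order at least $2p$. By Lemma 2 the order is exactly $2p$. So either $m=2$ and $k=p$ is even, or $m=3$, $\gamma\ne0$ and $c_2=-c_1$. In both cases $\chi=1$.

Equality in Lemma 2 means that $v$ has two distinct poles $\pm a$ of order $p$. Therefore
$$v=\mathrm{const}\cdot(\wp(z)-\wp(a))^{-p},\qquad\wp'(a)\ne0,$$
where $\wp$ is the Weierstrass function of $\Lambda$, degenerate if the rank is less than 2.

The principal parts of $v$ are $\varepsilon f(z-a)$ and $-\varepsilon f(z+a)$, where $\varepsilon=c_2/c_1=\pm1$. Since $v$ is even, $f$ is odd. Thus $p$ is odd, $m=3$ and $p\ge3$.

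The principal part of $(\wp(a+z)-\wp(a))^{-p}$ is proportional to $f$. Its oddness forces $\wp''(a)=0$, and also $\wp^{(4)}(a)=0$ if $p\ge5$. But $\wp^{(4)}=12(\wp'^2+\wp\wp'')$ is nonzero at $a$. Hence $p=3$ and $k=6$.

Put $e=\wp(a)$ and $s=\wp'(a)\neq0$. The invariants of $\wp$ are $g_2=12e^2$ and $g_3=-8e^3-s^2$, and $f=z^{-3}-6ez^{-1}$. Consequently
$$U_1=\Phi(z)-\Phi(z-a)+\mathrm{const},\qquad\Phi=-\tfrac12\wp'-6e\zeta.$$
This gives $U_1(z)+U_1(-z)=v(z)=O(z^6)$. Using $\Phi'(a)=6e^2$, $\Phi'''(a)=-6s^2$ and $\Phi^{(5)}(a)=-288es^2$, we find
$$U_1=\frac1{z^3}-\frac{6e}z-\frac{33e^2}5z+\Big(\frac{62e^3}{35}+\frac{15s^2}{14}\Big)z^3+\Big(\frac{33es^2}{14}-\frac{123e^4}{175}\Big)z^5+O(z^6),$$
$$U_1^3=\frac1{z^9}-\frac{18e}{z^7}+\frac{441e^2}{5z^5}+\Big(\frac{942e^3}{35}+\frac{45s^2}{14}\Big)\frac1{z^3}-\Big(648e^4+\frac{63es^2}2\Big)\frac1z+O(1).$$

Let $\lambda^2=12e$. Then $U_1\exp(\lambda z)$ has zero residue at $0$. Integrating by parts, so does $\exp(\lambda z)L(D)U_1$. By (5),
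$$0=\operatorname{Res}_0\big(U_1^3\exp(\lambda z)\big)=-\tfrac{171}{14}es^2.$$
So $e=0$, $g_2=0$ and $g_3=-s^2\neq0$.

The duplication formula gives $\wp(2a)=0=\wp(a)$, so $2a\equiv-a$. The elliptic functions $U_1$ and $s^3\wp(z+a)^{-3}$ now have the same principal parts, namely $z^{-3}$ and $-(z-a)^{-3}$. They differ by a constant, which is (b).

### Case 3: Three profiles

Here $m=3$, $p\ge2$, $\chi=1$ and $c_1=c_2=-c_3$. The profiles $U_1,U_2$ first differ in $a_{4p}$, and $U_1,U_3$ first differ in $a_{3p}$. We show that this is impossible.

**Case 3.1: $\Lambda$ has rank 2.** The residue theorem for $u^2$ and $B(u)$ gives $Q_0(0)=Q_1(0)=0$. Removing the common factor $D$ in (9) leaves an entire elliptic function, hence a relation of weight $4p$. Test 2 for $U_1,U_2$ has order $4p$ and $\sum\lambda_ic_i^{-2}=0$. This contradicts (8).

**Case 3.2: $p\ge4$.** We use the next bracket
$$B_4(u)=uu^{(4)}-\frac{4(p+3)}pu'u'''+\frac{3(p+2)(p+3)}{p(p+1)}u''^2.$$
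Both $B_4$ and $D^2B$ vanish on $z^{-p}$. Their linearizations at $z^{-p}$ send $z^{\rho-p}$ to $z^{\rho-2p-4}$ times
$$(\rho)_4\quad\text{and}\quad\rho(\rho+1)(\rho-2p-2)(\rho-2p-3),$$
respectively. The ratio of these numbers is strictly decreasing for $\rho\ge2p+4$. So for a suitable $\tau$, the linearization of $\widetilde B=B_4-\tau D^2B$ vanishes at $\rho=4p$ and not at $\rho=3p$.

Give $u^2$, $B$, $\widetilde B$ and $D$ the weights $2p$, $2p+2$, $2p+4$ and $1$. The formal expressions
$$F=P_0(D)(u^2)+P_1(D)B+P_2(D)\widetilde B$$
of weight at most $4p$ form a space of dimension $6p-3$. Since $2p+4\le3p$, the principal part of $F(U)$ does not depend on the profile. It vanishes on a subspace $Z$ of dimension at least $2p-3$. For $F\in Z$, Lemma 1 gives $F(U_1)=F(U_2)=F(U_3)$.

Let $F\in Z$ have weight $W$ and top part
$$t_0D^{W-2p}(u^2)+t_1D^{W-2p-2}B+t_2D^{W-2p-4}\widetilde B,$$
where terms with negative exponents are omitted. The coefficient of $z^{-W}$ in $F(U_1)$ gives $t_0=0$. The coefficient of $z^{4p-W}$ in $F(U_1)-F(U_2)$ gives $t_1=0$. If $W\le3p$, the coefficient of $z^{3p-W}$ in $F(U_1)-F(U_3)$ gives $t_2=0$.

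Thus only the weights $3p<W\le4p$ occur in $Z$, and each contributes at most one dimension. So $2p-3\le p$, a contradiction.

**Case 3.3: $\Lambda$ has rank at most 1 and $p\in\{2,3\}$.** As a coordinate on $X$ take $y=\kappa\coth\kappa z$, where $\Lambda=(\pi i/\kappa)\mathbb Z$. In rank 0 take $y=1/z$ and $\kappa=0$. Then $Dy=w:=\kappa^2-y^2$. From now on primes denote $d/dy$.

Place the three poles of $u$ at $0,a,b$. The function $v=U_1-U_2$ has principal parts $f,-f,-f,f$ at $a,-a,b,b-a$. It has a zero of order exactly $3p$ at $y=\infty$. Since $U_2$ is a translate of $U_1$, it also vanishes at the two roots of $w$, counted with multiplicity.

So $v$ has more than $3p$ zeros, and its four poles are distinct. Hence
$$v=wS/J^p,\qquad\deg S=p-2,$$
where $J$ is a monic quartic with simple roots, coprime to $wS$.

Since the four principal parts are proportional, there are constants $\alpha,\delta$ with the following property. At each pole $z_i$, with $t=z-z_i$, the function $\eta=\exp(-\alpha z)v^{-1/p}$ is a multiple of $t+O(t^3)$ if $p=2$, and of $t+\delta t^3/6+O(t^4)$ if $p=3$. Put $\theta=D\log(\eta/J)$. Then
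$$\frac{D^2\eta}\eta=\frac{w\,[wJ''+2(\theta-y)J']}J+w\theta'+\theta^2\tag{10}$$
is regular at the roots of $J$, and it equals $\delta$ there if $p=3$.

*Let $p=2$.* Then $\theta=y-\alpha$, and regularity of (10) gives
$$wJ''-2\alpha J'+12J=0.\tag{11}$$
Since $y(-a)=-y(a)$, we can write $J=(y^2-s)(y^2+ry+q)$ with $s=y(a)^2\ne0$.

The leading coefficient of $v$ at a pole is a fixed multiple of $1/(wJ'^2)$, and it has opposite signs at $\pm a$. This gives
$$(s+q)^2+r^2s=0.\tag{12}$$
If $r=0$, then $J$ has double roots. So $r\ne0$, and the coefficients of $y^3,y,y^2,1$ in (11) give in turn
$$\alpha=\tfrac34r,\qquad2\kappa^2=q+3s,\qquad9r^2=32q+16s,\qquad3q^2-14qs-s^2=0.$$
The last equation makes $q/s$ irrational. But (12) becomes $(q+5s)(9q+5s)=0$, a contradiction.

*Let $p=3$.* Let $y_0$ be the root of $S$, and put $Y=y-y_0$ and $w_0=w(y_0)$. Then
$$w=w_0-2y_0Y-Y^2,\qquad\theta=y+\beta-\frac{w_0}{3Y}$$
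with a constant $\beta$. Regularity of (10) gives, for some constant $\ell$,
$$wYJ''+(2\beta Y-\tfrac23w_0)J'=(\ell-12Y)J.$$
For $J=\sum J_iY^i$ this reads
$$w_0(i+1)(i-\tfrac23)J_{i+1}+[2\beta i-2y_0i(i-1)-\ell]J_i+[12-(i-1)(i-2)]J_{i-1}=0.\tag{13}$$

The rational function $D^2\eta/\eta-\delta$ vanishes at the roots of $J$. Its only possible finite pole is $Y=0$, of order at most 2. It is asymptotic to $12Y^2$ at infinity, because $\eta\sim\mathrm{const}\cdot z^{-3}$ as $z\to0$. So it equals $12J/Y^2$, that is,
$$12J=wY(\ell-12Y)+Y^2(w\theta'+\theta^2-\delta).$$
Comparing coefficients gives
$$J_0=\frac{w_0^2}{27},\qquad12J_1=w_0\Big(\ell-\frac{4y_0+2\beta}3\Big),\qquad12J_3=24y_0-\ell+2\beta.$$
Since $J_0\ne0$, we have $w_0\ne0$.

Equation (13) with $i=0$ and $i=4$ gives $5\ell=4y_0+2\beta$ and $\ell=6\beta-8y_0$. Writing $y_0=7s$, we obtain
$$\beta=11s,\qquad\ell=10s,\qquad J_3=15s,\qquad J_1=-\tfrac59sw_0.$$
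Next, $i=1$ gives $J_2=10s^2-\frac23w_0$, and $i=3$ gives $w_0=120s^2$. Finally, $i=2$ gives $5980s^3=0$. Hence $w_0=0$, a contradiction.

This completes the proof of Theorem 1. ∎

## 6. Conclusion

For equations (1) of order at least three, the poles of a nonconstant meromorphic solution form a single coset, apart from one elliptic function in order six. If $m=2$ or $\gamma\ne0$, no method based on rational functions of an exponential can give more than the tanh method. If $\gamma=0$, the only further solutions of this kind are tanh polynomials multiplied by one of $m-2$ exponential factors. The improved $(G'/G)$-expansion method reaches one of these factors when $m$ is odd, and none when $m$ is even.
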